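\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oN}{\overline{N}}

\title[Forbidding induced even cycles: a short proof]
{Forbidding induced even cycles:\\ a short proof of the typical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 6$. Kim, K\"uhn, Osthus and Townsend, and independently Reed,
proved that almost every graph with no induced $2k$-cycle splits into $k-2$
cliques and the complement of a disjoint union of stars and triangles. We
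give a short proof. Apart from elementary estimates, it uses only the
regularity lemma and the Erd\H{o}s--Simonovits stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

What does a graph usually look like if it avoids a given subgraph? For the
triangle, Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that it is
bipartite. We consider the same question for \emph{induced-$H$-free} graphs,
that is, graphs with no induced copy of $H$. The logarithm of their number
was found asymptotically by Pr\"omel and Steger~\cite{PS3}, and Alon, Balogh,
Bollob\'as and Morris~\cite{ABBM} described their typical structure
approximately. Exact descriptions are known only for particular classes of
graphs $H$.

\subsection{Graphs with forbidden induced cycles}

Pr\"omel and Steger~\cite{PS1,PS2} gave exact descriptions for $C_4$ and
$C_5$, and Balogh and Butterfield~\cite{BB} did so for all longer odd cycles.
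For even cycles of length at least $12$, Balogh and Butterfield conjectured
the following answer, which we state with the error term given by our proof.

\begin{theorem}\label{main}
Let $k\geq 6$. Almost every induced-$C_{2k}$-free graph $G$ on $[n]$ has a
vertex partition into $k-2$ cliques and a set on which $\oG$ is a disjoint
union of stars and triangles. More precisely, for large $n$ the proportion of
exceptions is at most $2^{-n^{1/(3k)}}$.
\end{theorem}

The conjecture was proved by Kim, K\"uhn, Osthus and Townsend~\cite{KKOT}.
They obtain an approximate structure from hypergraph containers and removal
lemmas, and then eliminate a sequence of exceptional classes, six of which
need their own inductive count. An independent proof by Reed~\cite{Reed},
which also treats $C_6$, $C_8$ and $C_{10}$, passes through a general
structure theorem with $O(n^{1-\eps})$ exceptional vertices and through
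estimates on set partitions. Our contribution is a simpler proof, which uses
no result of either paper.

\subsection{Overview of the paper}

Put $r:=k-1$. After collecting our tools in Section~\ref{sec:tools}, we show
in Section~\ref{sec:approx} that a typical induced-$C_{2k}$-free graph
consists of $r$ almost complete graphs joined in a quasirandom way.
Section~\ref{sec:templates} shows that the number of graphs described in
Theorem~\ref{main} grows by a factor of at least $2^{(1-1/r)(n-1)}$ from
$n-1$ to $n$. So we may discard all graphs with a `predictable' vertex,
whose neighbourhood can be recovered from the rest of the graph using
noticeably fewer than $(1-1/r)n$ bits (Sections~\ref{sec:derivation}
and~\ref{sec:F1}). This is the only inductive count, and it deletes just one
vertex. Every remaining graph is close to having the required form
(Section~\ref{sec:structure}), and a single product bound disposes of those
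which do not have it (Section~\ref{sec:F2}).

Several ideas come from earlier work. Counting by vertex deletion is the
method of Kleitman and Rothschild~\cite{KR}. Norin and Yuditsky~\cite{NY}
compare description lengths with growth rates in much the same way, although
their `apex-free' hypothesis fails for $C_{2k}$. Section~\ref{sec:approx}
follows a standard route (compare~\cite{PS3,HJS}). From~\cite{KKOT} we take
the notion of a template, the completion of small linear forests to cycles,
and the distinction between small and large stars. Condition (P1) below is a
variant of their condition on light vertices, and the configurations in the
proof of Lemma~\ref{structure} all have counterparts there. The savings
over~\cite{KKOT} have three main sources. Condition (P2) lets us exclude these
configurations deterministically, instead of counting the graphs containing
each one. A pigeonhole argument bounds the exceptional set, in place of a
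classification of pairs and Ramsey's theorem. Finally, the
bound~(\ref{product}) treats stars of all sizes together.

\section{Notation and tools}\label{sec:tools}

Throughout, $k\geq 6$ is fixed, $r=k-1$, and $\cF_n$ is the set of
induced-$C_{2k}$-free graphs on $[n]$. The sets $N(x)$ and $\oN(x)$ of
neighbours and non-neighbours of $x$ both exclude $x$. A \emph{linear forest}
is a disjoint union of paths; a single vertex counts as a path and as a star.
All embeddings are induced. Partitions are ordered and may have empty classes.
A partition is \emph{balanced} if its class sizes differ by at most one. A
pair of vertices is \emph{internal} if it lies in one class, and
\emph{crossing} otherwise. We write ${\rm cr}(Q)$ for the number of crossing
pairs of $Q$, and $t_r(n)$ for its maximum over the $r$-partitions of $[n]$,
which is attained by the balanced ones.

Hierarchies $a\ll b$ are chosen from right to left, and constants implicit in
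$O(\cdot)$ and $\Omega(\cdot)$ may depend on all parameters except $n$.
Logarithms are binary, and $h$ is the binary entropy function. We use that
$h(1/4)<5/6$, that $h(p)=o(\sqrt p)$ as $p\to0$, and the standard bounds
\begin{equation}\label{estimates}
\binom{N}{\leq pN}\leq 2^{h(p)N}\quad (p\leq 1/2),\qquad
\mathbb{P}\big(|{\rm Bin}(N,1/2)-N/2|\geq a\big)\leq 2e^{-2a^2/N}.
\end{equation}

A pair of disjoint vertex sets $W,W'$ is \emph{$(\eps,p)$-regular} if
$\big|e(A,B)-p|A||B|\big|\leq\eps|W||W'|$ for all $A\subseteq W$ and
$B\subseteq W'$. It is \emph{$(\eps,d)$-mixed} if this holds for some
$p\in[d,1-d]$. We need Szemer\'edi's regularity lemma and the
Erd\H{o}s--Simonovits stability theorem.

\begin{theorem}[\cite{Sz}]\label{regularity}
For every $\eps>0$ there is an $M$ such that every graph on at least $M$
vertices has a balanced partition into $m$ clusters, with
$1/\eps\leq m\leq M$, in which all but at most $\eps m^2$ pairs of clusters
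are $(\eps,p)$-regular, where $p$ is the edge density of the pair.
\end{theorem}

\begin{theorem}[\cite{Sim}]\label{stability}
Let $1/n\ll\tau\ll\sigma,1/r$. Every $K_{r+1}$-free graph on $[n]$ with at
least $t_r(n)-\tau n^2$ edges has a balanced $r$-partition with at most
$\sigma n^2$ internal edges.
\end{theorem}

We also record two observations on linear forests.

\begin{proposition}\label{forests}~
\begin{enumerate}[{\rm (i)}]
\item $\oG$ is a disjoint union of stars and triangles if and only if no four
vertices induce a linear forest in $G$.
\item Let $L$ be a linear forest with $2k-2t$ vertices and $c$ components,
where $1\leq c\leq t$. Then $L$ is an induced subgraph of a $2k$-cycle $C$
such that $C-V(L)$ has a perfect matching $a_1b_1,\dots,a_tb_t$, each vertex
of which has at most one neighbour in $L$. If $c\leq t-2$, we may also
require that $a_t$ and $b_t$ have no neighbour in $L$.
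\end{enumerate}
\end{proposition}
\begin{proof}
The four-vertex linear forests are the spanning subgraphs of the four-vertex
path, which is self-complementary. So both conditions in (i) say that $\oG$
does not contain this path as a subgraph. For (ii), link the components of
$L$ cyclically by $c$ new paths, one with $2(t-c+1)$ vertices and the others
with two. If $c\leq t-2$, let $a_t,b_t$ be the third and fourth vertices of
the long path.
\end{proof}

\section{Approximate structure of typical induced-$C_{2k}$-free graphs}
\label{sec:approx}

An \emph{$\eps$-frame} of a graph on $[n]$ is a balanced partition
$(U_1,\dots,U_r)$ such that
\begin{enumerate}
\item[(F1)] $\big|e(A,B)-|A||B|/2\big|\leq\eps n^2$ whenever
$A\subseteq U_i$, $B\subseteq U_j$ and $i\neq j$;
\item[(F2)] there are at most $\eps n^2$ internal non-edges.
\end{enumerate}
For large $n$, (F1) implies that the classes are pairwise
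$(k^2\eps,1/2)$-mixed. This section proves the following.

\begin{lemma}\label{frame}
For every $\eps>0$ and all large $n$, at most $2^{t_r(n)}$ graphs in $\cF_n$
have no $\eps$-frame.
\end{lemma}

We begin with an embedding lemma. Its proof is the usual proof of the
counting lemma (see e.g.~\cite{LS}).

\begin{lemma}\label{embedding}
Let $\eps\ll\rho,d,1/k$, and let $W_1,\dots,W_m$ be non-empty, pairwise
$(\eps,d)$-mixed sets in a graph $G$. Let $H$ be a graph on at most $2k$
vertices, partitioned into non-empty sets $H_1,\dots,H_m$. For each $i$, let
$\cE_i$ be a set of at least $\rho|W_i|^{|H_i|}$ embeddings of $H[H_i]$ into
$G[W_i]$. Then there is an embedding $\phi$ of $H$ into $G$ with
$\phi|_{H_i}\in\cE_i$ for all $i$.
\end{lemma}
\begin{proof}
Choose $\phi(v)\in W_i$ uniformly and independently for all $i$ and
$v\in H_i$. The probability of success is the expectation of a product of
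indicators: one for each event $\phi|_{H_i}\in\cE_i$, and one for each
crossing pair $uv$, saying that $\phi(u),\phi(v)$ have the correct adjacency.
Replace the latter, one at a time, by the corresponding constants $p$ or
$1-p$. No other factor involves both $u$ and $v$. So once all other images
are fixed, the product of the other factors has the form
$c\,1_A(\phi(u))1_B(\phi(v))$ with $0\leq c\leq1$. Hence each replacement
changes the expectation by at most $\eps$, and the probability of success is
at least $\rho^{2k}d^{2k^2}-2k^2\eps>0$.
\end{proof}

\begin{lemma}\label{cliques}
Let $1/N,\eps\ll\eta,d,1/k$ and $m\geq r$. Let $W_1,\dots,W_m$ be pairwise
$(\eps,d)$-mixed sets of size at least $N$ in an induced-$C_{2k}$-free graph
$G$. Then each $W_i$ spans at most $\eta|W_i|^2$ non-edges, and $m=r$.
\end{lemma}
\begin{proof}
We may assume $\eta\leq1/4$. Call $W_i$ \emph{thin} if it spans fewer than
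$|W_i|^2/(2k^2)$ edges. By a union bound, at least a third of the $k$-tuples
in a thin set consist of distinct, pairwise non-adjacent vertices. As $C_{2k}$
is bipartite, Lemma~\ref{embedding} shows that at most one set is thin.

Suppose that $W_i$ spans more than $\eta|W_i|^2$ non-edges. A thin set does
so, and hence we may choose $i$ so that no other set is thin. By the
Cauchy--Schwarz inequality, $\oG[W_i]$ has at least $(2\eta|W_i|)^4$ closed
walks of length four. All but $2|W_i|^3$ of them have distinct vertices, and
then induce in $G$ one of four labelled linear forests. So some four-vertex
linear forest $L$ has at least $\eta^4|W_i|^4$ embeddings into $G[W_i]$. By
Proposition~\ref{forests}(ii) with $t=k-2\geq4$, we can partition $C_{2k}$
into $L$ and $r-1$ edges. Now Lemma~\ref{embedding} gives an induced $C_{2k}$,
a contradiction.

In particular no set is thin. As $C_{2k}$ can be partitioned into $r+1$
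edges, Lemma~\ref{embedding} also excludes $m>r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{frame}]
Choose $1/n\ll\eps_0\ll d\ll\sigma\ll\eps_1\ll\eps,1/k$, and apply
Theorem~\ref{regularity} with $\eps_0$ to each $G\in\cF_n$. The \emph{type}
of $G$ records the clusters, which pairs of them are regular, and whether each
regular pair has density below $d$, above $1-d$, or in $[d,1-d]$. There are
$2^{O(n)}$ types. So it suffices to show that at most
$2^{t_r(n)-h(d)n^2}$ graphs of any given type have no $\eps$-frame.

Let $R$ be the graph on $[n]$ joining two vertices if their clusters form a
regular pair with density in $[d,1-d]$. It is determined by the type, and is
$K_{r+1}$-free by Lemma~\ref{cliques}. Outside $R$, the type predicts the
adjacency of all but $d\binom n2+5\eps_0n^2\leq dn^2$ pairs. So there are at
most $2^{h(d)n^2}$ choices for $E(G)\setminus E(R)$, and we are done if
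$e(R)\leq t_r(n)-2h(d)n^2$.

Otherwise Theorem~\ref{stability} gives a balanced partition
$(U_1,\dots,U_r)$ in which $R$ has at most $\sigma n^2$ internal edges. This
leaves at most $2^{2\sigma n^2}$ choices for the internal edges of $G$.
By~(\ref{estimates}), the number of graphs of this type that violate (F1) with
$\eps_1$ in place of $\eps$ is at most
\[
2^{2\sigma n^2}\cdot2^{t_r(n)}\cdot4^n\cdot2e^{-2\eps_1^2n^2}
\leq2^{t_r(n)-h(d)n^2}.
\]
All the others satisfy (F2) as well, by Lemma~\ref{cliques} applied to
$U_1,\dots,U_r$ with $\eta=\eps$.
\end{proof}

\section{The number of templates}\label{sec:templates}

A graph $G$ is a \emph{template on} a partition $Q=(V_1,\dots,V_r)$ of $[n]$
if $\oG[V_1]$ is a disjoint union of stars and triangles and $V_2,\dots,V_r$
are cliques. Let $\cT_Q$ be the set of these graphs, and let
$\cT_n:=\bigcup_Q\cT_Q$. An induced $C_{2k}$ in a template would have at most
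two vertices in each clique, and so at least four in $V_1$. Thus
$\cT_n\subseteq\cF_n$ by Proposition~\ref{forests}(i).

The next proposition shows that partitions are nearly unique; we apply it both
to templates and to frames. Call an $r$-partition of a graph
\emph{$s$-separated} if disjoint $s$-sets $A,B$ satisfy $e(A,B)\geq3s^2/4$
whenever they lie in the same class, and $e(A,B)<3s^2/4$ whenever they lie in
two different classes.

\begin{proposition}\label{unique}
A graph on at most $n$ vertices has at most $r^r\binom{n}{\leq s}^{r^2}$
$s$-separated partitions.
\end{proposition}
\begin{proof}
Fix one such partition $(V_i)$, and let $(V_j')$ be any other. For each $i$,
all but one of the sets $V_i\cap V_j'$ have size less than $s$. These small
sets and the $r$ omitted indices determine $(V_j')$.
\end{proof}

\begin{lemma}\label{templates}
For large $n$ the following hold.
\begin{enumerate}[{\rm (i)}]
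\item $|\cT_n|\geq2^{t_r(n)}n^{(1/r-o(1))n}$.
\item $|\cT_n|\geq2^{(1-1/r)(n-1)}|\cT_{n-1}|$.
\item $\sum_Q|\cT_Q|\leq2^{O(\log^3n)}|\cT_n|$, where $Q$ ranges over all
$r$-partitions of $[n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix a balanced partition and $q:=\lceil n/\log n\rceil$ vertices of $V_1$.
Joining each other vertex of $V_1$ in $\oG$ to one of these gives
$q^{|V_1|-q}=n^{(1/r-o(1))n}$ unions of stars. The crossing edges are
arbitrary.

(ii) Given a template on $[n-1]$, add $n$ to a smallest class, join it to all
of that class, and join it arbitrarily to the other classes.

(iii) Let $s:=\lceil\log^2n\rceil$ and choose $G\in\cT_Q$ uniformly. Any $2s$
vertices in one class span at most $2s\leq s^2/4$ non-edges. So
by~(\ref{estimates}), $Q$ is $s$-separated with probability at least
$1-2n^{2s}e^{-s^2/8}\geq1/2$. Now use Proposition~\ref{unique} to count the
pairs $(Q,G)$ with $G\in\cT_Q$ for which $Q$ is $s$-separated.
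\end{proof}

\section{Derivation of Theorem~\ref{main} from the main lemmas}
\label{sec:derivation}

From now on let $\delta:=1/(3r)$, fix constants with
\[
\eps\ll\gamma\ll\beta\ll1/k,
\]
and let $n$ be large. A \emph{frame} means an $\eps$-frame. Given a graph with
a frame $(U_1,\dots,U_r)$ and vertex sets $T\subseteq S$, define the
\emph{cell}
\[
U_j(S,T):=\{w\in U_j\setminus S: N(w)\cap S=T\}.
\]
A vertex \emph{splits} a set $A$ if it has at least $|A|/4$ neighbours and at
least $|A|/4$ non-neighbours in $A$. We call a vertex $x$ \emph{predictable}
if one of the following holds for some $i\neq j$.
\begin{enumerate}
\item[(P1)] There is a set $D$, either empty or equal to $N(y)$ for some
$y\neq x$, such that $N(x)\triangle D$ has at most $3\beta n$ vertices in each
of $U_i$ and $U_j$.
\item[(P2)] For some $\lambda\in\{\beta,\beta^3\}$, we have
$|\oN(x)\cap U_i|\leq\lambda n$, and $x$ fails to split some cell $U_j(S,T)$
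of size at least $\sqrt\lambda\,n$ with $|S|\leq5$ and $x\notin S$.
\end{enumerate}
(In both cases the edges from $x$ to one class are almost known, and something
is known about its edges to a second class.)

Let $\cF_n^1$ consist of the graphs in $\cF_n$ that have a frame with a
predictable vertex. Let $\cF_n^2$ consist of the graphs in
$\cF_n\setminus\cT_n$ that have a frame with no predictable vertex. The
remaining sections prove the following two bounds.

\begin{lemma}\label{F1}
$|\cF_n^1|\leq2^{(1-1/r-\beta^2)n}|\cF_{n-1}|$.
\end{lemma}

\begin{lemma}\label{F2}
$|\cF_n^2|\leq2^{-\Omega(n^\delta)}|\cT_n|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e_n:=|\cF_n\setminus\cT_n|/|\cT_n|$. A graph in $\cF_n\setminus\cT_n$
either has no frame or lies in $\cF_n^1\cup\cF_n^2$. So
Lemmas~\ref{frame}, \ref{F1} and~\ref{F2}, together with
Lemma~\ref{templates}(i) and (ii), give
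\[
e_n\leq2^{-n}+2^{1-\beta^2n}(1+e_{n-1})+2^{-\Omega(n^\delta)}.
\]
In particular $e_n\leq1+e_{n-1}/2$ for large $n$, so $(e_n)$ is bounded. The
displayed inequality now gives
$e_n\leq2^{-\Omega(n^\delta)}\leq2^{-n^{1/(3k)}}$.
\end{proof}

\section{Estimation of $|\cF_n^1|$}\label{sec:F1}

\begin{proof}[Proof of Lemma~\ref{F1}]
Choose the predictable vertex $x$ and the graph $G-x$, in at most
$n|\cF_{n-1}|$ ways. By (F1) and (F2), the frame restricts to a
$\lfloor\gamma n\rfloor$-separated partition of $G-x$. So by
Proposition~\ref{unique} there are at most $r^{r+1}2^{r^2h(\gamma)n}$ choices
for the frame. Next choose the witnesses: $i,j$ and $D$ for (P1), or
$i,j,\lambda$ and the cell $A$ for (P2). There are $n^{O(1)}$ choices, since
$D$ or $A$ is determined by its defining vertices and by whether it
contains $x$.

It remains to choose $N(x)$. By~(\ref{estimates}), the numbers of choices in
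cases (P1) and (P2) are at most
\[
2^{n-|U_i|-|U_j|}\cdot2^{2h(3\beta)n}\qquad\text{and}\qquad
2^{n-|U_i|-|A|}\cdot2^{h(\lambda)n}\cdot2^{1+h(1/4)|A|},
\]
respectively. Both are at most $2^{(1-1/r-2\beta^2)n}$. For the second, this
holds because $|A|\geq\sqrt\lambda\,n$ and
$\sqrt\lambda/6-h(\lambda)\geq\sqrt\lambda/7\geq3\beta^2$. As
$\gamma\ll\beta$, multiplying these bounds proves the lemma.
\end{proof}

\section{Properties of graphs without predictable vertices}
\label{sec:structure}

In this section $G\in\cF_n$ has a frame $(U_1,\dots,U_r)$ with no predictable
vertex. Call $U_j$ \emph{open} for a set $S$ if
$|U_j(S,\emptyset)|\geq\gamma n$, and \emph{full} for $S$ if
$|U_j(S,T)|\geq\gamma n$ for all $T\subseteq S$ with $|T|\leq1$. The following
proposition supplies all the induced cycles that we still need.

\begin{proposition}\label{extension}
Let $S\neq\emptyset$ induce a linear forest in $G$ with $2k-2t$ vertices and
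$c$ components. Then neither of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $c\leq t$, and $t$ classes are full for $S$.
\item $c\leq t-2$, and $t$ classes are open for $S$, at least $t-1$ of which
are full for $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Otherwise we may assume that the classes are $U_1,\dots,U_t$, of which only
$U_t$ may fail to be full. Take $C$ and $a_1b_1,\dots,a_tb_t$ from
Proposition~\ref{forests}(ii) with $L=G[S]$. For each $j\leq t$, the cells
$U_j(S,N_C(a_j)\cap S)$ and $U_j(S,N_C(b_j)\cap S)$ have size at least
$\gamma n$. By (F2), there are at least $\gamma^2n^2/2$ ways of mapping $a_j$
into the first and $b_j$ into the second so that their images are adjacent.
Apply Lemma~\ref{embedding} to $C-S$, with these maps as $\cE_j$. The
resulting copy of $C-S$ forms an induced $C_{2k}$ with $S$.
\end{proof}

Let $K$ be a triangle or a star with at least one edge. Its \emph{centre} is
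its vertex of maximum degree, with ties broken by least label. Its other
vertices are \emph{leaves}, and $\ell(K)$ is their number. We call $K$, and
also its leaves, \emph{small} if $\ell(K)\leq n^{1-\delta}$, and \emph{large}
otherwise.

\begin{lemma}\label{structure}
There is a partition $(X,V_1,\dots,V_r)$ of $[n]$ with
$|V_i|\leq(1/r+2\gamma)n$ for all $i$ such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item Each $\oG[V_i]$ is a disjoint union of stars and triangles, each with at
most $2\beta n$ leaves.
\item If $uv$ and $xy$ are non-edges inside $V_i$ and $V_j$ respectively,
where $i\neq j$, then $G$ has at least two edges between $\{u,v\}$ and
$\{x,y\}$.
\item If $X\neq\emptyset$, then each $\oG[V_i]$ has at most $(1/r-\beta/2)n$
small leaves.
\item $|X|\leq1/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_i:=\{x\in[n]:|\oN(x)\cap U_i|\leq\beta n\}$, and let $X$ be the set of
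vertices in no $V_i$. Since (P2) fails, a vertex of $V_i$ splits
$U_j=U_j(\emptyset,\emptyset)$ for every $j\neq i$. So the sets $V_i$ are
disjoint. Let $Z$ be the set of vertices with more than $\beta^3n$
non-neighbours in their own class of the frame. Then $|Z|\leq\gamma n$ by
(F2), and
\[
U_i\setminus Z\subseteq V_i\subseteq U_i\cup Z.
\]
This gives the bound on $|V_i|$. Adding the vertices of $S$ one at a time, and
using the failure of (P2) for $\lambda=\beta$, we also obtain
\begin{equation}\label{cells}
|U_j(S,T)|\geq4^{-|S|}|U_j|\geq\sqrt\beta\,n
\quad\text{whenever }T\subseteq S\subseteq\textstyle\bigcup_{i\neq j}V_i
\text{ and }|S|\leq6.
\end{equation}

(i) If four vertices of $V_i$ induce a linear forest, then by~(\ref{cells})
the $k-2\geq4$ classes other than $U_i$ are full for them. This contradicts
Proposition~\ref{extension}(a), so Proposition~\ref{forests}(i) applies.
Moreover, a centre has at most $\beta n+|Z|\leq2\beta n$ non-neighbours in
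$V_i$.

(ii) Suppose there is at most one such edge. By~(\ref{cells}), and since
$\sqrt\beta\,n>2\beta n+|Z|+2$, there is a common neighbour $a$ of $u,v$ in
$U_i(\{x,y\},\emptyset)\setminus Z\subseteq V_i$. Likewise there is a common
neighbour $b$ of $x,y$ in
$U_j(\{u,v,a\},\emptyset)\setminus Z\subseteq V_j$. These six vertices induce
the paths $uav$ and $xby$ with at most one edge joining their ends. This is a
linear forest with at most two components. By~(\ref{cells}), the other $k-3$
classes are full for it, contradicting Proposition~\ref{extension}(a).

(iii) Let $x\in X$, so that $x$ has more than $\beta n$ non-neighbours in
every $U_j$. It suffices to show that $x$ is adjacent to every small leaf of
$\oG[V_i]$, as there are then at most $|U_i|-\beta n+|Z|$ of them. Suppose
that $u$ is a small leaf not adjacent to $x$, and let $v$ be its centre. Each
of $u,v$ has at most $n^{1-\delta}+|Z|\leq\beta^3n$ non-neighbours in $U_i$.
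So they have a common neighbour $w\in(\oN(x)\cap U_i)\setminus Z$. The set
$S:=\{x,u,v,w\}$ spans the edges $uw,wv$, possibly $vx$, and no others. Thus
it induces a linear forest with at most $2\leq k-4$ components.

Let $j\neq i$. Since (P2) fails for $\lambda=\beta^3$, we can split
$\oN(x)\cap U_j$ successively by $u,v,w$. Hence
$|U_j(S,T)|\geq\beta n/64$ whenever $x\notin T$. Since (P1) fails for
$D=\emptyset$, we have $|N(x)\cap U_j|>3\beta n$ for all but at most one $j$,
and for these $j$ the same bound holds when $x\in T$. So $k-2$ classes are
open for $S$ and at least $k-3$ of them are full, contradicting
Proposition~\ref{extension}(b).

(iv) Suppose $|X|>1/\gamma$, and let $m:=\lceil2\beta^{-r}\rceil$. By the
pigeonhole principle, $X$ contains $m$ vertices whose degrees into each $U_i$
differ pairwise by at most $\beta n$. The $m$ corresponding boxes
$\prod_{i=1}^r(\oN(x)\cap U_i)\subseteq[n]^r$ have total size at least
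$m(\beta n)^r\geq2n^r$. By inclusion--exclusion two of them, say those of $x$
and $y$, share at least $n^r/m^2$ points. So
$|\oN(x)\cap\oN(y)\cap U_i|\geq n/m^2\geq\gamma n$ for all $i$, and all $r$
classes are open for $\{x,y\}$.

Since (P1) fails, $N(x)\triangle N(y)$ has more than $3\beta n$ vertices in
each of at least $r-1$ classes. As the degrees of $x$ and $y$ into such a
class differ by at most $\beta n$, both $N(x)\setminus N(y)$ and
$N(y)\setminus N(x)$ have more than $\beta n$ vertices in it. These classes
are therefore full for $\{x,y\}$, contradicting
Proposition~\ref{extension}(b) with $t=r$.
\end{proof}

\section{Estimation of $|\cF_n^2|$}\label{sec:F2}

The idea is that there are too few choices for the internal edges unless some
class has many small leaves. If one does, then by Lemma~\ref{structure}(ii)
each star or triangle in another class imposes many independent constraints on
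the crossing edges.

\begin{proof}[Proof of Lemma~\ref{F2}]
We count the graphs $G\in\cF_n^2$ together with a partition as in
Lemma~\ref{structure}, and write $Q:=(V_1,\dots,V_r)$. By
Lemma~\ref{structure}(iv), there are $2^{O(n)}$ choices for the partition and
the edges meeting $X$.

On a given set of $m\leq n$ vertices, the number of disjoint unions of stars
and triangles with at most $b$ small leaves is at most
\begin{equation}\label{stars}
6^m\,n^{\delta m+(1-\delta)b}.
\end{equation}
Indeed, declare each vertex to be isolated, a small leaf, a large leaf, or the
centre of a triangle, of a small star or of a large star. Then choose a centre
for each leaf. There are at most $n$ options for a small leaf, and at most
$n^\delta$ for a large one, as there are at most $n^\delta$ large stars.

Call $V_i$ \emph{rich} if $\oG[V_i]$ has at least $\delta n/r$ small leaves.
By~(\ref{stars}), applied to $\bigcup_i\oG[V_i]$ with $b=\delta n$, the number
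of graphs with no rich class is at most
\begin{equation}\label{poor}
2^{O(n)}\,2^{t_r(n)}\,n^{2\delta n}\leq2^{-n}|\cT_n|.
\end{equation}
Here we used Lemma~\ref{templates}(i) and $2\delta<1/r$. For all other graphs
we may order the classes so that $V_1$ is rich.

Fix the partition and a graph $G[V_1]$ for which $V_1$ is rich. Let $\cK$ be
the set of all stars and triangles $K$ on subsets of $[n]$ with
$1\leq\ell(K)\leq2\beta n$. The graphs $\oG[V_2],\dots,\oG[V_r]$ are
determined by the set $\cJ\subseteq\cK$ of their components that contain an
edge. Define
\[
\theta:=(7/8)^{\delta/r}\qquad\text{and}\qquad
w(K):=\theta^{\min\{n,\ \ell(K)n^\delta\}}.
\]

\medskip
\noindent{\bf Claim:} \emph{Given $\cJ$, the number of choices for the
crossing edges of $Q$ is at most}
\begin{equation}\label{product}
2^{{\rm cr}(Q)}\prod_{K\in\cJ}w(K).
\end{equation}

\noindent To see this, consider $K\in\cJ$ with centre $x$, and a small
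component $K'$ of $\oG[V_1]$ with centre $u$. Fix a matching of size
$\min\{\ell(K),\ell(K')\}$ between their leaves. If $y\in V(K)$ is matched to
$v\in V(K')$, then by Lemma~\ref{structure}(ii) the triple $\{uy,vx,vy\}$
contains an edge of $G$. Over all choices of $K$, $K'$ and $y$, these triples
of crossing pairs are disjoint. So each contributes a factor of $7/8$. Since
$V_1$ is rich, the number of triples arising from $K$ is
\[
\sum_{K'}\min\{\ell(K),\ell(K')\}
\geq\sum_{K'}\ell(K')\min\Big\{1,\frac{\ell(K)}{n^{1-\delta}}\Big\}
\geq\frac{\delta}{r}\min\{n,\ell(K)n^\delta\}.
\]
This proves the claim.
\medskip

At most $2n\binom n\ell$ members of $\cK$ have $\ell$ leaves. Since $\theta<1$
depends only on $k$ and $\beta\ll1/k$, summing over small and large $K$ gives
\[
W:=\sum_{K\in\cK}w(K)
\leq2n\sum_{\ell\geq1}\big(n\theta^{n^\delta}\big)^\ell
+2n\,2^{h(2\beta)n}\theta^n\leq2^{-\Omega(n^\delta)}.
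\]
Thus the sum of~(\ref{product}) over all non-empty $\cJ$ is at most
$(e^W-1)2^{{\rm cr}(Q)}\leq2W\cdot2^{{\rm cr}(Q)}$, and its sum over all $\cJ$
is at most $2\cdot2^{t_r(n)}$.

Suppose first that $X\neq\emptyset$. We have $|V_1|\leq(1/r+2\gamma)n$, so
Lemma~\ref{structure}(iii) and~(\ref{stars}) leave at most
$6^nn^{(1/r-\beta/4)n}$ choices for $G[V_1]$. By Lemma~\ref{templates}(i), the
number of graphs in this case is at most
\begin{equation}\label{exceptional}
2^{O(n)}\,2^{t_r(n)}\,n^{(1/r-\beta/4)n}\leq2^{-n}|\cT_n|.
\end{equation}

Finally, suppose that $X=\emptyset$. Then $\cJ\neq\emptyset$, since $G$ is not
a template. The number of choices for $G[V_1]$, multiplied by
$2^{{\rm cr}(Q)}$, is at most $|\cT_Q|$. By Lemma~\ref{templates}(iii), the
number of graphs in this case is at most
\[
2W\sum_Q|\cT_Q|\leq2^{-\Omega(n^\delta)}|\cT_n|.
\]
Adding~(\ref{poor}) and~(\ref{exceptional}) completes the proof.
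\end{proof}

\end{document}
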